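\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref,a4wide}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{conj}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\rt}{root}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde O}

\title{Maximum total distance of graphs of given diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plesn\'{i}k asked in 1984 for the maximum total distance of a graph of order $n$ and diameter $d$. We solve this problem for every $d\ge 4$ and all sufficiently large $n$: every extremal graph is a tree when $d$ is even, and a clique with trees attached to its vertices when $d$ is odd. This proves a conjecture of Cambie, Jooken and Nadjafi-Arani for every diameter other than $3$. It shows that their algorithms compute the exact maximum over all graphs, and it determines the second term of that maximum.
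\end{abstract}

\section{Introduction}

For a connected graph $G=(V,E)$, write $W(G)=\sum_{\{u,v\}\subset V}d(u,v)$ for its total distance, or Wiener index. The smallest total distance for given order and diameter was found by Plesn\'{i}k~\cite{P84} in 1984, and the smallest for given radius and large order by Cambie~\cite{C21}. Plesn\'{i}k also asked for the \emph{largest} total distance $W_{n,d}$ of a graph of order $n$ and diameter $d$. This has remained a central open problem on the Wiener index; see the survey~\cite{KST}. Here we solve it for every $d\ge4$ and all $n$ that are large in terms of $d$.

For $d=1$ and $d=2$ the extremal graphs are the complete graph and the star. For $d\ge3$ and large $n$, Cambie~\cite{C20} proved that $\frac d2n^2-W_{n,d}=\Theta(d^{3/2}n^{3/2})$, with upper and lower bounds that differ by a factor of almost $5$ when $d$ is large. More is known within restricted classes. Mukwembi and Vetr\'{i}k~\cite{MV} treated trees of diameter at most $6$. Cambie, Jooken and Nadjafi-Arani~\cite{CJN} recently found the second term for trees of any fixed diameter. They also gave algorithms that compute, in time $O(dn^2)$, the maximum over trees and over \emph{clique-rooted trees}, the graphs obtained from a rooted forest by making the roots pairwise adjacent. Generalizing conjectures of Sun, Ikica, \v{S}krekovski and Vuka\v{s}inovi\'{c}~\cite{SISV} and a question from~\cite{C20}, they conjectured that no other graphs need to be considered.

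\begin{conj}[\cite{CJN}]\label{conj}
Fix $d$. For all large $n$, the value $W_{n,d}$ is attained by a tree if $d$ is even, and by a clique-rooted tree if $d$ is odd.
\end{conj}

We prove this for every $d\ge4$, in a form that applies to all extremal graphs. The case $d=3$ is not covered by our method and stays open.

\begin{thr}\label{main}
For every $d\ge4$ there is an $n_1(d)$ such that every graph of order $n\ge n_1(d)$, diameter $d$ and total distance $W_{n,d}$ is
\begin{itemize}
\item a tree, if $d$ is even;
\item a clique-rooted tree, if $d$ is odd.
\end{itemize}
\end{thr}

So for $d\ge4$ and large $n$ the algorithms of~\cite{CJN} return $W_{n,d}$ and an extremal graph. The irregular extremal trees found in~\cite{CJN} indicate that a closed formula should not be expected for general $d$. The second term, however, is given by a constant $\mu=\mu(d)$, defined in Section~\ref{sec:not} as a finite minimum. It equals $1,4,6$ for $d=4,5,6$.

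\begin{thr}\label{asym}
For fixed $d\ge4$ we have $W_{n,d}=\frac d2n^2-2\sqrt{\mu}\,n^{3/2}+O(n)$.
\end{thr}

For even $d$, Theorem~\ref{main} follows from a stability statement, which reduces the problem for given diameter to the problem for given radius.

\begin{thr}\label{stab}
For every even $d\ge4$ there is an $\eta>0$ such that, for large $n$, every graph $G$ of order $n$ and diameter $d$ with $W(G)\ge W_{n,d}-\eta n$ has radius $d/2$.
\end{thr}

The proof starts from an observation in~\cite{C20}. In a breadth-first search tree from a vertex $v$, either many vertices are at distance less than $d$ from $v$, or many vertices of the last layer have a nearby common ancestor and so are at distance less than $d$ from each other. Both kinds of pairs keep $W(G)$ below $d\binom n2$. To get a sharp bound one has to add up these two losses, over all $v$, and the difficulty is that a pair may then be counted up to three times. We show that this does not happen once a set of irregular pairs is discarded, and that the discarded pairs force losses elsewhere that nearly pay for them. From this we deduce that the last layers of almost all the search trees agree. That improves the error of the count to $o(n)$, which is precise enough to find a pendant subtree of full height. One such subtree then governs the whole graph.

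Some lower bound on $n$ is needed in Theorem~\ref{main}. For $n=2d+1$ the cycle is extremal, as conjectured by DeLaVi\~{n}a and Waller~\cite{DW}; see~\cite{CJN} for the status of that conjecture and for other small orders.

Section~\ref{sec:near} contains the counting argument and the proof of Theorem~\ref{asym}. Even and odd diameters are finished in Sections~\ref{sec:even} and~\ref{sec:odd}.

\section{Notation and definitions}\label{sec:not}

Graphs are finite and simple, and a \emph{geodesic} is a shortest path. Throughout, $d\ge4$ is fixed and $t=\lfloor\frac{d-1}2\rfloor$. We put $\kappa=d/2$ if $d$ is even and $\kappa=0$ if $d$ is odd. The inequalities
\begin{equation}\label{eq:t}
2t\le d-1\qquad\text{and}\qquad t+2\le d-1
\end{equation}
will be used without comment. The order $n$ tends to infinity, and implied constants depend only on $d$. We write $L=\log n$, and $\tO(f)$ for $O(fL^{O(1)})$.

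In a graph $G$ of diameter $d$, two distinct vertices are \emph{far} if their distance is $d$, and \emph{close} otherwise. Put $\delta(x,y)=d-d(x,y)$. The \emph{deficit} of $G$ is
\[
\Delta(G)=\sum_{\{x,y\}\subset V}\delta(x,y)=d\binom n2-W(G),
\]
so the extremal graphs are those of minimum deficit.

\begin{defi}
A \emph{branch} is a rooted tree all of whose \emph{leaves} (vertices without children) have depth $t$. The other vertices are \emph{inner}, and they form the \emph{skeleton}. The \emph{height} $h(x)$ of a vertex is $t$ minus its depth. A \emph{cluster} is the set of children of a vertex of height $1$.

The graph \emph{assembled} from two or more disjoint branches is obtained by making their roots pairwise adjacent if $d$ is odd, and by joining the roots to one new vertex if $d$ is even. It has diameter $d$.
\end{defi}

For a vertex $x$ of a branch, put $\ell(x)=h(x)$ if $x$ is inner and $\ell(x)=2$ if $x$ is a leaf. Then $\ell(x)\le\max\{2,t\}\le d-2$, and in the branch $x$ is at distance $\ell(x)-1$ from some vertex of height $1$.

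A branch $B$ has $|B|$ vertices and $s(B)$ leaves, of which $s_w$ lie below the inner vertex $w$. With $d_B$ the distance in $B$, let
\[
A(B)=\sum_{x\in B}h(x),\qquad \Lambda(B)=\sum_{\{x,y\}\subset B}\bigl(d-d_B(x,y)\bigr),\qquad \cost(B)=(n-|B|)A(B)+\Lambda(B).
\]
Let $Q(B)$ be the part of $\Lambda(B)$ that comes from pairs of leaves, and let
\[
q(B)=\frac{d-2t}{2}\,s(B)^2+\sum_{w\text{ inner, not the root}}s_w^2 .
\]
These quantities are extended additively to forests of branches.

The value $A(B)$ depends only on the skeleton $S$, and for given $S$ the function $q$ is a quadratic form in the cluster sizes. Let $\rho(S)$ be its minimum over nonnegative real sizes with sum $1$, and define
\[
\mu=\min_S A(S)\rho(S),\qquad \lambda_0=2\sqrt{\mu n},\qquad \gamma=\frac1{1000\mu},\qquad c=\frac1{3\sqrt\mu}.
\]
Since $\rho(S)\ge\frac12$, only finitely many skeletons compete for the minimum, and $\mu\ge\frac12$. For even $d$, this optimization over skeletons is the one introduced in~\cite{CJN}, where $\rho(S)$ is interpreted as an effective resistance. A branch is \emph{good} if
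\[
nA(B)+q(B)\le(1+\gamma)\lambda_0\,s(B),
\]
and \emph{bad} otherwise. Finally, $\lambda$ is the minimum of $\cost(B)/|B|$ over good branches.

\section{Near-extremal graphs of large order}\label{sec:near}

We first compute the deficit of the conjectured extremal graphs, in Lemmas~\ref{lem:compute}--\ref{lem:upper}. These calculations are close to those made for trees in~\cite{CJN}. We then turn to an arbitrary graph with almost minimum deficit. Lemma~\ref{lem:asym} is what prevents double counting, Lemma~\ref{lem:irr} bounds the number of pairs to which it does not apply, and Lemma~\ref{lem:master} gives the resulting lower bound on the deficit. In Lemmas~\ref{lem:rigid}--\ref{lem:same} we use this bound to show that almost all search trees agree. A second application of Lemma~\ref{lem:master} then yields Proposition~\ref{prop}, the goal of this section.

\begin{lem}\label{lem:compute}
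If $G$ has order $n$ and is assembled from $B_1,\dots,B_k$, then $\Delta(G)=\sum_i\cost(B_i)+\kappa(n-1)$. Every branch satisfies
\begin{equation}\label{eq:amgm}
Q(B)=q(B)-\tfrac{d-2}2s(B)\qquad\text{and}\qquad nA(B)+q(B)\ge\lambda_0\,s(B).
\end{equation}
\end{lem}

\begin{proof}
Vertices $x,y$ in different branches have $\delta(x,y)=h(x)+h(y)$. For even $d$, the new vertex and $x$ have $\delta=\kappa+h(x)$. This gives the formula for $\Delta(G)$. Two leaves whose lowest common ancestor has height $j$ contribute $(d-2t)+2(t-j)$ to $Q$. Hence $Q=(d-2t)\binom s2+2\sum\binom{s_w}2$, summed over the inner vertices other than the root, which gives the formula for $Q$. Finally $nA+q\ge nA+\rho s^2\ge\lambda_0s$ by the AM-GM inequality.
\end{proof}

\begin{lem}\label{lem:good}
A good branch has $O(1)$ inner vertices and $O(\sqrt n)$ leaves, and each of its clusters has size at least $c\sqrt n$. If $d=5$, then $\mu=4$, and a good branch has exactly two clusters, both of size between $0.9\sqrt n$ and $1.1\sqrt n$.
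\end{lem}

\begin{proof}
Since $q\ge s^2/2$, a good branch has $s\le2(1+\gamma)\lambda_0$. It follows that $A=O(1)$ and
\begin{equation}\label{eq:slack}
nA+q-\lambda_0s\le\gamma\lambda_0s\le n/100 .
\end{equation}
Delete a cluster of size $m$, together with the inner vertices that lose all their leaves. What remains is a branch or is empty, $A$ has dropped by at least $1$, and $q$ has not grown. So $nA+q\ge n+\lambda_0(s-m)$ by~\eqref{eq:amgm}, and~\eqref{eq:slack} gives $m\ge c\sqrt n$.

For $d=5$, a skeleton with $j$ clusters has $A\rho=(j+2)(\frac12+\frac1j)$. This equals $4$ for $j=2$ and is at least $\frac{25}6$ otherwise. Thus $\mu=4$, and since $\sqrt{25/24}>1+\gamma$, a good branch has two clusters. If their sizes are $\sqrt n+e_1$ and $\sqrt n+e_2$, the left side of~\eqref{eq:slack} equals $(e_1+e_2)^2+\frac12(e_1-e_2)^2\ge e_1^2+e_2^2$. So $|e_i|\le\sqrt n/10$.
\end{proof}

\begin{lem}\label{lem:upper}
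We have $\lambda=\lambda_0+O(1)$, and some graph of order $n$ and diameter $d$ has deficit at most $(\lambda+\kappa)n+O(\sqrt n)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:good}, a good branch has $\cost(B)/|B|=(nA+q)/s+O(1)$. Take a skeleton attaining $\mu$, with optimal real cluster sizes of sum $\sqrt{nA/\rho}$, and round these to positive integers. The resulting branch has $nA+q=\lambda_0s+O(\sqrt n)$, so it is good. With~\eqref{eq:amgm} this gives $\lambda=\lambda_0+O(1)$.

Let $B$ attain $\lambda$. For $j\ge-1$, let $B_j$ arise from $B$ by changing the size of one fixed cluster by $j$. Since $B$ has $nA+q=\lambda_0s+O(\sqrt n)$, the branch $B_{-1}$ is good. Now $g(j)=\cost(B_j)-\lambda|B_j|$ is a quadratic polynomial with leading coefficient $\frac{d-2}2$, and $g(0)=0\le g(-1)$. Hence $g(j)\le dj^2$ for integers $j\ge0$. As $|B|=\Theta(\sqrt n)$, a graph of order exactly $n$ can be assembled from $\Theta(\sqrt n)$ branches $B_j$ with $0\le j=O(1)$. Apply Lemma~\ref{lem:compute}.
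\end{proof}

From now on $G$ is a graph of order $n$ and diameter $d$ with
\begin{equation}\label{eq:hyp}
\Delta(G)\le(\lambda+\kappa)n+o(n).
\end{equation}
Formally, we consider any sequence of such graphs of growing order. Extremal graphs satisfy~\eqref{eq:hyp} by Lemma~\ref{lem:upper}. In particular, $G$ has $O(n^{3/2})$ close pairs.

A vertex is \emph{popular} if it is close to at least $n/L^2$ vertices, and \emph{ordinary} otherwise. The number $p$ of popular vertices is $O(L^2\sqrt n)$. We write $\E$ for the average over the $n_0=n-p$ ordinary vertices. A vertex is \emph{big} if it has at least $D=\sqrt n/L$ ordinary neighbours. We say that $v$ \emph{covers} $x$ if $x$ has a big neighbour within distance $d-2$ of $v$.

A far pair of ordinary vertices is \emph{linked} if some big vertex is within distance $d-2$ of both. It is \emph{regular} if it is not linked and, on every geodesic between its two vertices, the second vertex and the last but one are big.

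For every ordinary $v$ fix a breadth-first search tree $T_v$ rooted at $v$. For each $u$ such that $\{u,v\}$ is regular, take the last $t$ edges of the path from $v$ to $u$ in $T_v$. These form a forest $\widehat F_v$ of branches, in which $h(x)=\delta(v,x)$ and all vertices of height $1$ are big. Let $F_v$ consist of its good branches. The inner vertices of $F_v$ are the \emph{hubs} of $v$; popular vertices have no hubs. By Lemma~\ref{lem:good}, $v$ has $O(\sqrt n)$ hubs, each with at least $c\sqrt n$ leaves below it. They are at distance at least $d-t\ge3$ from $v$. For even $d$, the \emph{anchor} of a branch of $F_v$ is the parent of its root in $T_v$. For odd $d$ there are no anchors.

\begin{lem}\label{lem:asym}
Let $v$ and $r$ be ordinary, and let $w$ be an inner vertex of $\widehat F_v$.
\begin{enumerate}[label=(\roman*)]
\item The vertex $v$ covers no vertex within distance $t$ of a leaf of $\widehat F_v$. In particular, $v$ does not cover $w$.
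\item The vertex $w$ covers $v$.
\item No branch of $\widehat F_r$ contains both $v$ and $w$.
\item Every vertex of a branch of $\widehat F_r$ covers all leaves of that branch.
\end{enumerate}
\end{lem}

\begin{proof}
If $v$ covered a vertex within distance $t$ of a leaf $u$, some big vertex would be within distance $d-2$ of $v$ and within distance $t+1\le d-2$ of $u$. Then $\{u,v\}$ would be linked, which proves (i).

Let $u$ be a leaf below $w$. The second vertex of the path from $v$ to $u$ in $T_v$ is big and has distance $d(v,w)-1\le d-2$ to $w$, which proves (ii).

A vertex of height $1$ is within distance $2t-1\le d-2$ of its whole branch, which gives (iv). If $v$ and $w$ shared a branch of $\widehat F_r$, a vertex of height $1$ within distance $\ell(w)-1$ of $w$ in that branch would be within distance $d-2$ of $v$ and within distance $t+\max\{1,t-1\}\le d-2$ of $u$. Again $\{u,v\}$ would be linked.
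\end{proof}

Choose an ordinary \emph{reference} vertex $r$. We give a \emph{charge} to the following unordered pairs.
\begin{itemize}
\item[(H)] An ordinary vertex $v$ and a hub $w$ of $v$ get the charge $\delta(v,w)$.
\item[(B)] Two vertices $x,y$ of one branch $B$ of $F_r$ get the charge $d-d_B(x,y)$.
\item[(A)] A leaf of $F_r$ and the anchor of its branch get the charge $\kappa$.
\end{itemize}
No pair is charged twice. For (H) and (B) this follows from Lemma~\ref{lem:asym}(i)--(iii). A pair in (A) is at distance $t+1<d-t$, and anchors lie outside $F_r$.

The \emph{surplus} of a pair is its value of $\delta$ minus its charge, if any. It is a nonnegative integer, and if it is positive we speak of a \emph{surplus pair}. Let $U_r$ be the set of ordinary vertices far from $r$. Let $X_r$, $Y_r$ and $Z_r$ be the total surplus of, respectively, the pairs meeting $U_r$, the pairs of ordinary vertices outside $U_r$, and the pairs of popular vertices. Then
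\begin{equation}\label{eq:split}
\Delta(G)\ge\sum_{v\text{ ordinary}}A(F_v)+\Lambda(F_r)+\kappa\,s(F_r)+X_r+Y_r+Z_r .
\end{equation}
We write $X,Y,Z$ for the averages of $X_r,Y_r,Z_r$.

A vertex of $U_r$ is neither an inner vertex of $F_r$ nor an anchor. So if $v\in U_r$ and $z$ is close to $v$, one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $z$ is a hub of $v$, and so $v$ does not cover $z$;
\item $v$ is a hub of $z$, and so $v$ covers $z$ while $z$ does not cover $v$;
\item $v$ is a leaf of a branch of $F_r$, and $z$ lies in that branch or is its anchor;
\item $\{v,z\}$ is a surplus pair. There are at most $2X_r$ such ordered pairs $(v,z)$.
\end{enumerate}
Every ordinary vertex lies in $U_r$ for all but $o(n)$ choices of $r$. Thus, when counting, we may assume that one or two specified ordinary vertices lie in $U_r$ and then average over $r$, at the price of a factor $1+o(1)$.

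Diameter $5$ will need the following additional fact.

\begin{lem}\label{lem:five}
Let $d=5$. A leaf $x$ of $F_r$ that is a hub of some vertex $v$ lies in at least $\sqrt n/2$ surplus pairs.
\end{lem}

\begin{proof}
Pairs at distance at most $2$ have no charge (H). If $x$ has height $1$ in $F_v$, it has at least $0.9\sqrt n$ neighbours, and all but its parent in $F_r$ form a surplus pair with it. Otherwise at least $1.8\sqrt n$ vertices are at distance $2$ from $x$. At most $1.1\sqrt n$ of them are at distance $2$ from $x$ in $F_r$, and the rest give surplus pairs.
\end{proof}

Let $M$ be the number of ordered far pairs of ordinary vertices that are not regular. Let $\Pi$ be the number of pairs $(v,w)$ in which $w$ is an ordinary hub of $v$.

\begin{lem}\label{lem:irr}
We have $M=O(X\sqrt n/L+L\,\Pi)$.
\end{lem}

\begin{proof}
It suffices to prove this bound, with $X_r$ in place of $X$, for the pairs with $u,v\in U_r$.

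Suppose first that $\{u,v\}$ is not linked. Up to exchanging $u$ and $v$, the vertex $u$ has a neighbour $x$ that is not big and has $d(v,x)=d-1$. As the pair is not linked, $v$ does not cover $x$. We apply (a)--(d) to $v$ and $x$. In case (a), $x$ would have height $1$ and be big. In case (b), $v$ would cover $x$. In case (c), the distance $d-1$ would force $x$ to be a leaf of the branch, and $v$ would cover $x$ by Lemma~\ref{lem:asym}(iv). So (d) holds. Given $(v,x)$ there are fewer than $D$ choices for $u$, so there are $O(DX_r)$ such pairs.

Now suppose that a big vertex $y$ is within distance $d-2$ of $u$ and $v$. All neighbours of $y$ are close to both. If $m$ of them are hubs of $v$, then at least $mc\sqrt n/t$ leaves of $F_v$ are within distance $t+2\le d-1$ of every neighbour of $y$. Since $y$ has an ordinary neighbour, $m=O(\sqrt n/L^2)=o(D)$. The same holds for hubs of $u$. Discarding these hubs and at most two anchors, we find at least $D/2$ ordinary vertices $z$, close to both $u$ and $v$, such that each of $u,v$ is a hub of $z$, shares a branch of $F_r$ with $z$, or forms a surplus pair with $z$.

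We count the triples $(u,v,z)$ obtained in this way. Since $z$ is ordinary, $O(X_r\,n/L^2)$ of them involve a surplus pair. In any other triple, $u$ and $v$ cannot both lie in the branch of $z$, because they are far. So one of them is a hub of $z$, and the other is one of the $O(\sqrt n)$ vertices that are hubs of $z$ or lie in its branch. This gives $O(\Pi\sqrt n)$ triples. Dividing by $D/2$ finishes the proof.
\end{proof}

Put $a=\E A(F_v)=O(\sqrt n)$. Let $p'$ be the average number of popular vertices outside $F_v$, and let $f$ be the average number of vertices of $U_v$ outside $F_v$.

\begin{lem}\label{lem:master}
We have $f=O(X/\sqrt n+L\,\Pi/n)$ and
\begin{equation}\label{eq:master}
\Delta(G)-(\lambda+\kappa)n\ \ge\ \frac\gamma2X+Z-pa-O\!\left(\frac{L\,\Pi}{\sqrt n}+p'\sqrt n\right)-o(n).
\end{equation}
\end{lem}

\begin{proof}
Let $\tau=\E\sum_{B\in F_v}|B|A(B)$, where $B$ runs over the branches of $F_v$. Let $m$ be the average number of ordinary vertices that are close to $v$ but are not hubs of $v$. Then $\E|F_v|=n-1-p'-f-m$. Good branches satisfy $nA(B)+\Lambda(B)\ge\lambda|B|+|B|A(B)$, and $s(F_v)=|F_v|-O(\sqrt n)$. So averaging~\eqref{eq:split} over $r$ gives
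\begin{equation}\label{eq:avg}
\Delta(G)\ge(\lambda+\kappa)(n-p'-f-m)+\tau-pa+X+Y+Z-O(\sqrt n).
\end{equation}

We have $f=M/n_0+\beta$, where $\beta$ is the average number of leaves of the forest $F'_v$ of bad branches of $\widehat F_v$. Consider the pairs formed by a vertex $v\in U_r$ and an inner vertex of $F'_v$, and the pairs of leaves in a common branch of $F'_r$. By Lemma~\ref{lem:asym}(i)--(iii) they are all distinct and have no charge (H) or (B). They have no charge (A) either, since the former are at distance at least $d-t$ and the latter avoid $F_r$. Hence $X_r\ge\sum_{v\in U_r}A(F'_v)+Q(F'_r)$. Averaging, and using~\eqref{eq:amgm} and the definition of a bad branch, we get
\[
X\ge(1-o(1))\,\E\bigl(nA(F'_v)+Q(F'_v)\bigr)\ge(1+\gamma-o(1))\lambda_0\beta .
\]
With Lemma~\ref{lem:irr} this gives
\begin{equation}\label{eq:f}
(\lambda+\kappa)f\le\left(1-\tfrac23\gamma\right)X+O(L\,\Pi/\sqrt n),
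\end{equation}
and in particular the stated bound on $f$.

To bound $m$ we use (b)--(d), which give
\[
(1-o(1))\,n\,m\le\Pi+\E\sum_{B\in F_r}|B|^2+n+2X .
\]
Here $\sum|B|^2=O(n^{3/2})$, and by Lemma~\ref{lem:good}
\[
\frac\lambda n\sum_{B\in F_r}|B|^2\le\frac1n\sum_{B\in F_r}|B|\cost(B)\le\sum_{B\in F_r}|B|A(B)+\frac1n\sum_{B\in F_r}s(B)Q(B)+O(\sqrt n).
\]
Let $v$ be a leaf of a branch $B$ of $F_r$. The leaves of $B$ are ordinary and lie outside $U_v$. By Lemma~\ref{lem:asym}(iii), none of them is a hub of another, so none lies in $F_v$. Hence the pairs among them have no charge for the reference $v$, and $Y_v\ge Q(B)$. Summing over $v$ gives $\sum_{B\in F_r}s(B)Q(B)\le nY$. Altogether,
\begin{equation}\label{eq:m}
(\lambda+\kappa)m\le\tau+Y+O\bigl((X+\Pi)/\sqrt n\bigr)+o(n).
\end{equation}
Substituting~\eqref{eq:f} and~\eqref{eq:m} in~\eqref{eq:avg} proves~\eqref{eq:master}.
\end{proof}

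Trivially $\Pi=O(n^{3/2})$ and $p'\le p$. So~\eqref{eq:hyp} and Lemma~\ref{lem:master} already give
\begin{equation}\label{eq:first}
X=\tO(n)\qquad\text{and}\qquad f=\tO(\sqrt n).
\end{equation}
In the next three lemmas, $u$, $v$ and $v'$ range over ordinary vertices. By~\eqref{eq:first}, $u$ is a leaf of $F_v$ for all but $\tO(n^{3/2})$ pairs $(v,u)$. In that case $\rt_v(u)$ denotes the root of its branch.

Call a vertex \emph{$N$-light} if it is close to at most $N$ vertices. All but $O(n^{3/2}/N)$ vertices are $N$-light. A ball of radius $t$ contains at most $N+1$ of them, because its vertices are pairwise close.

The pair $(v,u)$ is \emph{rigid} if $u$ is a leaf of $F_v$ and the following holds: for every path $ux_1\dots x_i$ in $G$ such that $1\le i\le t$, $x_1$ is big and $\delta(v,x_i)\ge\max\{1,i-1\}$, the vertex $x_i$ is an ancestor of $u$ in $F_v$. For a rigid pair, every geodesic from $u$ to $v$ begins with the path from $u$ to $\rt_v(u)$ in $F_v$. Consequently,
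\begin{equation}\label{eq:roots}
d\bigl(\rt_v(u),\rt_u(v)\bigr)=d-2t\quad\text{if $(v,u)$ and $(u,v)$ are both rigid.}
\end{equation}

\begin{lem}\label{lem:rigid}
All but $\tO(n^{7/4})$ pairs $(v,u)$ are rigid.
\end{lem}

\begin{proof}
Let $u$ be a leaf of $F_v$, and let $ux_1\dots x_i$ violate the condition. Write $x=x_i$.

Suppose that $x$ is a hub of $v$, of height $j\ge i-1$. For each leaf $u'$ below $x$ there is a walk from $u$ to $u'$ of length $i+j\le\min\{2t,2j+1\}$ whose second and last but one vertices are big. So $u$ and $u'$ are close and cover each other, and they have no charge (H). In $F_v$ they lie in different branches or are at distance at least $2j+2$. Hence they form a surplus pair for the reference $v$. There are at least $c\sqrt n$ leaves $u'$, so this case occurs for $O(X_v/\sqrt n)$ vertices $u$, and for $\tO(n^{3/2})$ pairs in total.

Otherwise $x$ is close to $v$, is not a hub of $v$, and by Lemma~\ref{lem:asym}(i) is not covered by $v$. For $v\in U_r$ this excludes (a) and (b), and by Lemma~\ref{lem:asym}(iv) it leaves $O(1)$ choices of $x$ in case (c). So there are $O(X+n)=\tO(n)$ such pairs $(v,x)$. Each accounts for at most $n^{3/4}+1$ vertices $u$ that are $n^{3/4}$-light, and only $O(n^{3/4})$ vertices are not $n^{3/4}$-light.
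\end{proof}

Put $\alpha=1/32$.

\begin{lem}\label{lem:R}
There is a set $R$ of $\tO(n^{3\alpha})$ vertices such that, for all but $\tO(n^{2-\alpha})$ pairs $(v,u)$, the vertex $\rt_v(u)$ exists and has a neighbour in $R$.
\end{lem}

\begin{proof}
By Markov's inequality we can fix a reference $r$ with $X_r=\tO(n)$ such that only $O(\sqrt n)$ ordinary vertices lie outside $U_r$.

Let $d$ be even. Call $(z,u)$ \emph{free} if $u\in U_r$, $d(z,u)=t+1$, and no branch of $F_r$ contains both $z$ and $u$. Since $t+1<d-t$, cases (a) and (b) are impossible for such a pair, so there are $\tO(n)$ free pairs. Let $R$ be the set of vertices $z$ at distance $t+1$ from at least $n^{1-\alpha}$ vertices of $U_r$. All but $O(\sqrt n)$ of these form a free pair with $z$, so $|R|=\tO(n^\alpha)$. Now let $u,v\in U_r$, where $u$ is a leaf of a branch of $F_v$ with anchor $z$. Then $z$ is at distance $t+1$ from both, and since $u$ and $v$ are far, one of $(z,u)$ and $(z,v)$ is free. So $z\notin R$ for only $\tO(n\cdot n^{1-\alpha})$ pairs.

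Let $d$ be odd. Let $H$ consist of the hubs of $r$ and the vertices that lie in at least $c\sqrt n/2$ surplus pairs meeting $U_r$. Then $|H|=\tO(\sqrt n)$. Suppose that a branch $B$ of $F_v$ has a root $x\notin H$. Then $x$ is not a leaf of $F_r$. For $d=5$ this is Lemma~\ref{lem:five}. For $d\ge7$, its parent in $F_r$ would be within distance $t+2\le d-2$ of $v$, so $v$ would cover $x$. Thus $x$ lies outside $F_r$, and as $t<d-t$, it forms a surplus pair with every leaf of $B$ in $U_r$. Hence at least $c\sqrt n/2$ leaves of $B$ lie outside $U_r$, and each $F_v$ has $O(1)$ such branches.

By Lemma~\ref{lem:rigid} and~\eqref{eq:roots}, for all but $\tO(n^{2-\alpha})$ pairs both $u$ and $v$ are $n^{1/2+\alpha}$-light, and $\rt_v(u)$ and $\rt_u(v)$ are adjacent vertices of $H$. Each edge arises from $O(n^{1+2\alpha})$ such pairs. So, apart from another $\tO(n^{2-\alpha})$ pairs, $\rt_v(u)$ has at least $n^{1/2-3\alpha}$ neighbours in $H$. Form $R$ from $\lceil2L|H|n^{3\alpha-1/2}\rceil$ independent uniformly random elements of $H$. A vertex with at least $n^{1/2-3\alpha}$ neighbours in $H$ has none in $R$ with probability at most $n^{-2}$, so some choice of $R$ works.
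\end{proof}

Call a triple $(u,v,v')$ \emph{consistent} if $u$ is a leaf of both $F_v$ and $F_{v'}$ and has the same path to the root in both.

\begin{lem}\label{lem:same}
All but $\tO(n^{3-\alpha})$ triples are consistent.
\end{lem}

\begin{proof}
For $z,z'\in R$, let $S(z,z')$ be the set of ordinary vertices within distance $t+1$ of both. Discard the vertices $u$ that lie in such a set of size less than $n^{1-7\alpha}$. There are at most $|R|^2n^{1-7\alpha}=\tO(n^{1-\alpha})$ of them. Discard also those $u$ for which $(w,u)$ is not rigid for at least $n^{1-7\alpha}$ ordinary vertices $w$. By Lemma~\ref{lem:rigid} there are $\tO(n^{3/4+7\alpha})=\tO(n^{1-\alpha})$ of them.

By Lemma~\ref{lem:R}, it remains to treat the triples in which $u$ was not discarded and $\rt_v(u)$ and $\rt_{v'}(u)$ have neighbours $z$ and $z'$ in $R$. Then $u\in S(z,z')$, so this set contains a vertex $w$ for which $(w,u)$ is rigid. The vertex $x=\rt_v(u)$ satisfies
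\[
\delta(w,x)\ge d-t-2\ge\max\{1,t-1\}.
\]
By rigidity $x$ is an ancestor of $u$ in $F_w$, and since $d(u,x)=t$, it is $\rt_w(u)$. So the path from $u$ to $x$ in $F_v$ is the beginning of a geodesic from $u$ to $w$, and it coincides with the path from $u$ to the root in $F_w$. The same holds for $v'$.
\end{proof}

\begin{prop}\label{prop}
We have $\Delta(G)=(\lambda+\kappa)n+o(n)$, $X=o(n)$ and $f+p'=o(\sqrt n)$.
\end{prop}

\begin{proof}
Let $\theta(w)$ be the proportion of ordinary vertices that have $w$ as a hub. If $w$ is a hub of $v$ but not of $v'$, then every leaf $u$ below $w$ in $F_v$ gives an inconsistent triple, and each triple arises at most $t$ times. By Lemma~\ref{lem:same},
\begin{equation}\label{eq:theta}
\sum_w\theta(w)(1-\theta(w))=\tO(n^{1/2-\alpha}).
\end{equation}
Ordinary vertices have $\theta(w)\le\frac12$, so $\Pi=\tO(n^{3/2-\alpha})$.

By (a)--(d), there are $O(X+n)=\tO(n)$ close pairs $(v,w)$ in which $v$ is ordinary and $w$ is popular but not a hub of $v$. Indeed, (b) is impossible, and in case (c) the vertex $w$ is not a leaf. A popular $w$ with $\theta(w)<1/(3L^2)$ lies in at least $n/(2L^2)$ of these pairs, so there are $\tO(1)$ such $w$. Applying~\eqref{eq:theta} to the other popular vertices, we get
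\[
p'=\sum_{w\text{ popular}}(1-\theta(w))=\tO(n^{1/2-\alpha}).
\]

Next we bound $Z$ from below. Call two branches of $F_r$ \emph{joined} if their roots are at distance $d-2t$. By~\eqref{eq:roots}, the branches of two leaves $u,u'$ are joined whenever $(u,u')$ and $(u',u)$ are rigid and $(u,r,u')$ and $(u',r,u)$ are consistent. So, on average over $r$, only $\tO(n^{1-\alpha})$ pairs of branches are not joined. Popular hubs $x,x'$ of $r$ in joined branches have no charge, and $\delta(x,x')\ge h(x)+h(x')$. If $r$ has $i_r$ hubs, the sum of $h(x)+h(x')$ over all pairs of them is $(i_r-1)A(F_r)$. On average $\Pi/n_0$ of these hubs are ordinary, and only $O(\sqrt n)$ pairs of them share a branch. Since $i_r$ is at least $p$ minus the number of popular vertices outside $F_r$, we obtain
\[
Z\ge\E\bigl(i_rA(F_r)\bigr)-\tO(n^{1-\alpha})\ge pa-O(p'\sqrt n)-\tO(n^{1-\alpha})=pa-o(n).
\]

Now~\eqref{eq:master} gives $\Delta(G)-(\lambda+\kappa)n\ge\frac\gamma2X-o(n)$. With~\eqref{eq:hyp} this proves the first two claims, and the bound on $f$ follows from Lemma~\ref{lem:master}.
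\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
By Proposition~\ref{prop} and Lemma~\ref{lem:upper}, an extremal graph has deficit $\lambda_0n+O(n)=2\sqrt\mu\,n^{3/2}+O(n)$.
\end{proof}

\section{Conjecture~\ref{conj} for even diameter}\label{sec:even}

We first show, for both parities of $d$, that a graph $G$ satisfying~\eqref{eq:hyp} contains a pendant branch. The even case then follows at once.

By Proposition~\ref{prop} and Markov's inequality, there is an $\varepsilon=o(1)$ such that all but $o(n)$ vertices $r$ are \emph{typical} in the following sense: $r$ is ordinary, $X_r\le\varepsilon n$, and all but at most $\varepsilon\sqrt n$ of the vertices far from $r$ are leaves of $F_r$.

\begin{lem}\label{lem:pendant}
Let the reference $r$ be typical. Then $F_r$ has a branch $B$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Some leaf $u$ of $B$ is typical and lies in no surplus pair.
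\item Every edge of $G$ with exactly one end in $B$ contains the anchor of $B$ if $d$ is even, and the root of $B$ if $d$ is odd.
\end{enumerate}
\end{lem}

\begin{proof}
Call a branch of $F_r$ \emph{quiet} if fewer than $c\sqrt n/2$ surplus pairs contain one of its leaves. The forest $F_r$ has $n-o(n)$ leaves. Since $X_r=o(n)$, only $o(\sqrt n)$ branches are not quiet, and only $o(n)$ leaves lie in a surplus pair. So some quiet branch $B$ satisfies (i).

Suppose that an edge $xy$ with $x\in B$ and $y\notin B$ violates (ii). Some vertex of height $1$ in $B$ is within distance $\ell(x)\le d-2$ of $y$. Each of its children $w$ is close to $y$ and covered by $y$, so cases (b) and (c) fail for $(w,y)$. As $B$ is quiet, $y$ is a hub of one such $w$. Therefore
\[
d-t\le d(w,y)\le\ell(x)+1 .
\]
This is impossible for an inner vertex $x$, because then $\ell(x)\le t=d-t-2$ for even $d$, and $\ell(x)\le t-1=d-t-2$ for odd $d$. So $x$ is a leaf and $d\in\{4,5\}$.

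There are at least $c\sqrt n$ leaves $w'$ below $y$ in $F_w$. They are far from $w$, and so lie outside $B$. They are also within distance $t+1$ of $x$ and covered by $x$. As $B$ is quiet, case (b) holds for one of the pairs $(x,w')$, that is, $x$ is a hub of $w'$. For $d=4$ this contradicts $d(x,w')\le2$. For $d=5$, Lemma~\ref{lem:five} shows that $B$ is not quiet, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stab}]
If the theorem fails, then by Lemma~\ref{lem:upper} there is a sequence of graphs of growing order that satisfy~\eqref{eq:hyp} and have radius larger than $d/2$. Take $r$, $B$ and $u$ as in Lemma~\ref{lem:pendant}, and let $z$ be the anchor of $B$. It is the midpoint of a geodesic from $r$ to $u$, so $d(u,z)=d/2$. Every path from $u$ to a vertex outside $B$ contains $z$, so all vertices outside $B$ are within distance $d/2$ of $z$. So are the vertices of $B$, a contradiction.
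\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for even $d$]
By Theorem~\ref{stab}, an extremal graph $G$ of large order has a vertex of eccentricity $d/2$. A breadth-first search tree from this vertex is a spanning subgraph of diameter $d$. Deleting an edge strictly increases the total distance, so $G$ equals this tree.
\end{proof}

\section{Conjecture~\ref{conj} for odd diameter}\label{sec:odd}

Let $d=2t+1\ge5$, let $G$ be an extremal graph of large order, and take $r$, $B$ and $u$ as in Lemma~\ref{lem:pendant}. We use the search tree of $u$ to divide all of $G$ into branches, and then show that their roots form a clique.

\begin{lem}\label{lem:span}
By adding $o(\sqrt n)$ leaves to its clusters, $F_u$ can be extended to a forest $F^*\subset G$ of branches with vertex set $V\setminus V(B)$, in which $h(x)=\delta(u,x)$. The roots of $F^*$ are exactly the neighbours of the root of $B$ outside $B$. An edge of $G$ between different branches of $F^*$ joins two roots, except that for $d=5$ it may join two leaves.
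\end{lem}

\begin{proof}
Since $u$ lies in no surplus pair for the reference $r$, its only neighbour is its parent in $B$. A hub is an interior vertex of a geodesic, so $u$ is not a hub of any vertex. By (a)--(d), every vertex close to $u$ lies in $B$ or is a hub of $u$. By Lemma~\ref{lem:asym}(iii), $B$ is disjoint from $F_u$.

The root of $B$ is at distance exactly $t$ from $u$, and it is the only vertex of $B$ with neighbours outside $B$. These neighbours are the vertices outside $B$ at distance $t+1$ from $u$, that is, the roots of $F_u$. If a vertex is far from $u$, its parent in $T_u$ lies outside $B$ and hence is a hub of height $1$. Attaching the missing far vertices to their parents gives $F^*$. As $u$ is typical, there are $o(\sqrt n)$ of them.

Let $xx'$ be an edge between different branches of $F^*$. These branches contain vertices of height $1$ at distance at most $\ell(x)+\ell(x')-1$ from each other. Suppose that $\ell(x)+\ell(x')\le d-2$. Then any two vertices, one from each of the two corresponding clusters of $F_u$, are close and cover each other. They form a surplus pair for the reference $u$, so $X_u\ge c^2n$, although $u$ is typical. Hence $\ell(x)+\ell(x')\ge2t$, which forces $\ell(x)=\ell(x')=t$. Since $|h(x)-h(x')|\le1$, either both are roots, or $t=2$ and both are leaves.
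\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for odd $d$]
Let $G^*$ be the graph assembled from $B$ and the branches of $F^*$. It is a clique-rooted tree of order $n$ and diameter $d$. It suffices to show that the roots of $F^*$ are pairwise adjacent in $G$. Then $G^*$ is a spanning subgraph of $G$, and $G=G^*$ by extremality.

Let $d\ge7$. By Lemma~\ref{lem:span}, a path can leave a branch of $F^*$ only through its root, and the leaves of a branch are at distance $t$ from the root. Leaves of two branches are at distance at most $2t+1$, so the two roots are adjacent.

Let $d=5$, and use $u$ as the reference. Call a leaf of $F_u$ \emph{calm} if it lies in fewer than $\sqrt n/2$ surplus pairs. All but $o(\sqrt n)$ leaves of $F^*$ are calm.

We claim that all vertices within distance $2$ of a calm leaf $w$ lie in its own branch of $F^*$. Otherwise some edge $xx'$ leaves this branch at a vertex $x$ with $d(w,x)\le1$. Then $x$ is not the root, so $x'$ is a leaf of another branch of $F^*$. The parent of $x'$ is within distance $3$ of $w$. Its children in $F_u$, of which there are at least $0.9\sqrt n$, are thus close to $w$ and covered by $w$. By Lemma~\ref{lem:five}, $w$ is not a hub of any of them. So they all form surplus pairs with $w$, a contradiction.

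Suppose now that two branches $B'$ and $B''$ of $F^*$ have nonadjacent roots. Choose calm leaves $w_1,w_2$, one in each cluster of $B'$, that do not form a surplus pair. Then $d(w_1,w_2)=4$. Let $w$ be any calm leaf of $B''$, and take geodesics from $w$ to $w_1$ and to $w_2$. By the claim, each has three vertices in $B''$ followed by three in $B'$, and its middle edge joins two leaves. So $B'$ contains four distinct vertices as follows:
\begin{itemize}
\item the fourth vertex of the first geodesic, a leaf at distance $3$ from $w$;
\item the fifth vertices of the two geodesics, which are at distance $4$ from $w$, have height at most $1$, and differ because $d(w_1,w_2)=4$;
\item the root of $B'$, which is within distance $4$ of $w$ through the root of $B$.
\end{itemize}
Their values $\delta(w,\cdot)$ sum to at least $5$. None of them is a calm leaf, since the first three are within distance $2$ of $B''$. We may therefore add the same estimate for the calm leaves of $B'$ without counting any pair twice, and obtain
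\[
\sum_{x\in B',\,y\in B''}\delta(x,y)\ge5\bigl(|B'|+|B''|\bigr)-o(\sqrt n)>4\bigl(|B'|+|B''|\bigr).
\]
Since $A(B')=A(B'')=4$, the right side is the corresponding sum in $G^*$. Within a branch, and between branches with adjacent roots, distances in $G$ are at most those in $G^*$. Hence $\Delta(G)>\Delta(G^*)$, which contradicts the extremality of $G$.
\end{proof}

\section{Conclusion}

For every $d\ge4$ and large $n$, the extremal graphs in Plesn\'{i}k's problem are trees or clique-rooted trees, according to the parity of $d$. Together with~\cite{CJN}, this determines $W_{n,d}$ exactly in that range.

The remaining case of Conjecture~\ref{conj} is $d=3$, where the second inequality in~\eqref{eq:t} fails and double counting does occur. In the Cartesian product of a star and a complete graph, two leaves of one copy of the star have a common neighbour of large degree, and each of them also lies on geodesics from the other to a whole clique. Such a pair would be charged three times, so this case needs a different count.

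We have not estimated $n_1(d)$. It would be interesting to know whether it can be taken polynomial in $d$, and which graphs are extremal for orders between $2d+1$ and $n_1(d)$.

\end{document}
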